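# A short proof of the Gross–Upmeier theorem on vertex $F$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Upmeier proved that the complex oriented homology of an H-space with a $BU(1)$-action and a suitable K-theory class is a vertex $F$-algebra. We give a simpler proof in the same generality. After clearing denominators in K-theory, a product of vertex operators becomes a single push-forward of the Euler class of a vector bundle. Weak associativity is then the change of variables $(L,M)\mapsto(L\otimes M,M)$ on a pair of line bundles, and the translation axioms follow formally.

## 1. Introduction

### 1.1. Vertex $F$-algebras

Let $E$ be a complex oriented homotopy commutative ring spectrum, with coefficient ring $R$ and formal group law $F$. Write $\bar z=-z+\cdots$ for the formal inverse of $z$. Put $B=BU(1)=\mathbb{CP}^\infty$, and let $t_i\in E_{2i}(B)$ be the basis dual to the powers of the orientation class.

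Formal variables have homological degree $-2$, and linear operators act on series coefficientwise. For an $R$-module $V$ we write $V((z))=V[[z]][z^{-1}]$.

Since $F(z,w)\equiv z \bmod w$, the series $F(z,w)$ is a unit of $R((z))[[w]]$. We may therefore substitute $z\mapsto F(z,w)$ in elements of $V((z))((w))$. The symbol $i_{z,w}$ indicates this substitution. It extends the usual substitution on $V[[z,w]]$ and is compatible with multiplication by $R[[z,w]]$.

Following Li [Li], in the form of [GU, Definition 2.7], a *nonlocal vertex $F$-algebra* is an $R$-module $V$ with an element $\Omega$ and linear maps $D(z)\colon V\to V[[z]]$ and $Y\colon V\otimes_RV\to V((z))$ satisfying the following axioms.

* **Vacuum.** $Y(\Omega,z)a=a$ and $Y(a,z)\Omega\in a+zV[[z]]$.
* **Translation.** $D(0)=\mathrm{id}$, $D(z)\Omega=\Omega$, $D(z)D(w)=D(F(z,w))$, and $Y(D(w)a,z)=i_{z,w}Y(a,F(z,w))$.
* **Weak associativity.** For all $a,b,c$ there is $d\ge0$ with
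$$F(z,w)^d\,Y(Y(a,z)b,w)c=F(z,w)^d\,i_{z,w}Y(a,F(z,w))Y(b,w)c.$$

It is *graded* if $V$ is graded and $\Omega,D,Y$ have degree zero. It is a *graded vertex $F$-algebra* if it also satisfies:

* **Skew-symmetry.** $Y(a,z)b=(-1)^{|a||b|}D(z)Y(b,\bar z)a$.

### 1.2. The theorem

Let $X=\coprod_{\alpha\in\pi_0X}X_\alpha$ be a homotopy associative and homotopy commutative H-space, with operation $\Phi$ and unit $0$. Let $\Psi\colon B\times X\to X$ be an action that preserves $\Phi$ and $0$, all up to homotopy. Let $\theta\in K^0(X\times X)$, and let $\chi(\alpha,\beta)$ be its rank on $X_\alpha\times X_\beta$.

For maps $x,y\colon Z\to X$ from a CW complex and a line bundle $N$ on $Z$, identified with its classifying map, write
$$x+y=\Phi\circ(x,y),\qquad Nx=\Psi\circ(N,x),\qquad \theta(x,y)=(x,y)^*\theta .$$
Thus $[Z,X]$ is a commutative monoid on which the group of line bundles acts by automorphisms. We omit tensor product signs and pullbacks along projections. The hypotheses (1.6)–(1.11) of [GU] then read:

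* **(H1)** $\theta(x,y)$ is additive in $x$ and in $y$. In particular $\theta(x,0)=\theta(0,y)=0$.
* **(H2)** $\theta(Nx,y)=N\theta(x,y)$ and $\theta(x,Ny)=N^{-1}\theta(x,y)$.
* **(H3)** $\theta(y,x)=\theta(x,y)^\vee$.

Put $V=E_*(X)$, let $\Omega$ be the class of the point $0$, and let $\sigma$ swap the factors of $X\times X$. With the characteristic class $C_z$ constructed in §2, define
$$
\begin{aligned}
D(z)a&=\textstyle\sum_i\Psi_*(t_i\times a)z^i,\\
Y(a,z)b&=\Phi_*(D(z)\boxtimes\mathrm{id})\big((a\times b)\cap C_z(\theta)\big),\\
\overline Y(a,z)b&=\Phi_*(D(z)\boxtimes\mathrm{id})\big((a\times b)\cap C_z(\theta)\cap C_{\bar z}(\sigma^*\theta)\big).
\end{aligned}
$$
Here $D(z)\boxtimes\mathrm{id}$ is the operator $v\mapsto\sum_i(\Psi\times\mathrm{id})_*(t_i\times v)z^i$ on $E_*(X\times X)$.

**Theorem 1** (Gross–Upmeier [GU, Theorem 1.2]). *Assume (H1) and (H2).*

1. *$(V,D,\Omega,Y)$ is a nonlocal vertex $F$-algebra. If $\chi$ is symmetric, in particular if (H3) holds, it is graded by $\bigoplus_\alpha E_{*-\chi(\alpha,\alpha)}(X_\alpha)$.*
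2. *$(V,D,\Omega,\overline Y)$ is a graded vertex $F$-algebra for the grading $\bigoplus_\alpha E_{*-2\chi(\alpha,\alpha)}(X_\alpha)$.*

The shifts only change degrees: $R$ acts on either side as it does on $E_*(X)$.

### 1.3. Earlier work

For ordinary homology the construction is due to Joyce [J]. Latyntsev [La, §3] describes it, for rational cohomology, as a Borcherds bicharacter twist by an Euler class. Liu [Liu] proves a version for equivariant K-homology, and describes his verification of associativity and skew-symmetry as formally identical to that of [GU]. Bu [Bu] treats rational homology and K-homology, using $n$-fold products built from translation operators and inverse equivariant Euler classes.

A general $E$ has no Künneth isomorphism, and its formal group law has no logarithm. The only proof I know in this generality is that of [GU]; see also [G]. It establishes commutation rules among $D$, $\Phi_*$ and $\cap\,C_z$, and then moves these operators past each other while tracking expansions of negative powers of $F$.

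### 1.4. What is new

The contribution is the proof, which uses none of those commutation rules. Its one idea is that the defining formula for $Y$, written on an arbitrary finite complex $S$, already computes iterated products: apply it to $\mathbb{CP}^r\times S$. This is Lemma 3.

| In [GU] | Here |
|---|---|
| $C_z$ is constructed and studied through Chern roots and symmetric functions (§4) | It is defined as an Euler class |
| The formula for $C_z(N\theta)$, with a nilpotence lemma and pro-cohomology | Not needed |
| The three identities of Lemma 5.1 and the rule (5.5) for $D(z)\Phi_*$ | Replaced by Lemma 3 |
| Associativity by rearranging operators with poles | Two applications of Lemma 3 and one substitution in a power series |
| Separate computations for the shift law (Proposition 3.3) and translation covariance | Insert $\Omega$ into associativity |

Reading $C_z$ as an Euler class is not new, and neither is the shape of the three-point formula; see [La, Bu] for both in special cases. Deducing translation covariance from associativity is a standard device for vertex algebras. No result of these papers or of [GU] is used below.

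The proof occupies §§2–5. In §6 we check that our $C_z$ is the class of [GU].

## 2. Standard facts and the class $C_z$

Throughout, $S$ is a finite CW complex and $T=\prod_{i=1}^m\mathbb{CP}^{r_i}$ with $r_i\le\infty$. Let $z_i$ be the orientation class of the $i$-th factor. For an $R$-module $H$, let $H[[T]]$ be $H[[z_1,\dots,z_m]]$ modulo $z_i^{r_i+1}$ for each finite $r_i$. We say that a K-theory class *is a bundle* if it is the class of a complex vector bundle.

We use the following textbook facts ([A, Part II, §§2, 4], [CF, §7], [Sw]), together with the usual rules for cap and cross products.

* **(E1)** $E^*(T\times S)=E^*(S)[[T]]$. The module $E_*(T)$ is free on the cross products $t_I$, which are dual to the monomials $z^I$. Hence $t_I\cap z^J=t_{I-J}$, read as $0$ unless $J\le I$.
* **(E2)** The Euler class $e(W)$ of a bundle, that is, its top Conner–Floyd Chern class, is natural and satisfies $e(W+W')=e(W)e(W')$. The universal line bundle $L$ on $B$ has $e(L)=z$, the trivial line bundle has Euler class $0$, and $e(NN')=F(e(N),e(N'))$ for line bundles.
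* **(E3)** For $\kappa\in K^0(S)$, the class $\kappa+n$ is a bundle for all sufficiently large integers $n$.
* **(E4)** For any space $A$, the group $E_*(A)$ is the colimit of the groups $E_*(S)$ over homotopy classes of maps $S\to A$. As in [GU], the homology of a general space is that of a CW approximation.

On $T\times S$, the class $e(W)$ depends only on the K-theory class of $W$. Indeed, Chern classes are stable, and by (E1) cohomology classes are detected on finite subcomplexes. Euler classes and the $t_I$ have even degree, so they cause no signs.

For $\kappa\in K^0(S)$, choose $n\geq 0$ such that $\kappa+n$ is a bundle, and define
$$C_z(\kappa)=z^{-n}\,e\big(L(\kappa+n)\big)\in E^*(S)((z)).\tag{1}$$
The Euler class is taken on $B\times S$. By (E2), this is independent of $n$, natural in $S$, and takes sums to products.

For a space $A$, a class $\kappa\in K^0(A)$, a map $f\colon S\to A$ and $s\in E_*(S)$, put
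$$f_*s\cap C_z(\kappa)=f_*\big(s\cap C_z(f^*\kappa)\big).\tag{2}$$
By naturality and (E4), this defines an $R$-linear map $E_*(A)\to E_*(A)((z))$ of degree $-2\operatorname{rk}\kappa$. Such maps can be composed, because all coefficients in (2) come from the same $S$.

## 3. Brackets

Given $s\in E_*(S)$, a map $f\colon T\times S\to A$ and a bundle $W$ on $T\times S$, define
$$[f;W]_s=\sum_I f_*\big((t_I\times s)\cap e(W)\big)\,z^I\in E_*(A)[[T]].$$
This depends on $f$ only up to homotopy and on $W$ only through its K-theory class. Restricting a factor of $T$ to $\mathbb{CP}^r$ truncates the series.

**Lemma 2.**

(a) *Reading $e(W)$ as a power series with coefficients in $E^*(S)$, we have*
$$[f;W]_s=\sum_If_*\big(t_I\times(s\cap e(W))\big)z^I.$$
*In particular, $[f;W+Q]_s=e(Q)\,[f;W]_s$ for every bundle $Q$ on $T$.*

(b) *Pulling back $f$ and $W$ along a map of parameter spaces $h\colon B^l\to B^m$ substitutes $h^*z_i$ for $z_i$ in $[f;W]_s$.*

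*Proof.* (a) Write $e(W)=\sum_J\gamma_Jz^J$. Since $t_I\cap z^J=t_{I-J}$, both sides equal $\sum_{I,J}f_*(t_I\times(s\cap\gamma_J))z^{I+J}$.

(b) The maps $h_*$ and $h^*$ are transposes, so $\sum_Jh_*(t_J)z^J=\sum_It_I\,h^*(z^I)$. Apply the linear map $t\mapsto f_*((t\times s)\cap e(W))$ to the coefficients. By the projection formula, the left side becomes the bracket of the pulled-back data. ∎

## 4. The vertex operator in families

We treat both parts of Theorem 1 at once. Put $\theta'=0$ for part 1 and $\theta'=\theta$ for part 2, and from now on write $Y$ for either operation. Then $Y(a,z)b=Y(z)(a\times b)$, where
$$Y(z)v=\Phi_*(D(z)\boxtimes\mathrm{id})\big(v\cap C_z(\theta)\cap C_{\bar z}(\sigma^*\theta')\big)$$
is an $R$-linear map $E_*(X\times X)\to V((z))$. Set
$$\Theta(x,y)=\theta(x,y)+\theta'(y,x).$$
By (H1) and (H2), $\Theta$ is biadditive and $\Theta(Nx,Ny)=\Theta(x,y)$.

For $x,y\colon S\to X$, call $n\ge0$ *large* if $\theta(x,y)+n$ and $\theta'(y,x)+n$ are bundles. For such $n$ and any line bundle $N$ on $T$, the class
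$$
\begin{aligned}
W_{xy}(N)&:=\Theta(Nx,y)+n(N+N^{-1})\\
&\phantom{:}=N\big(\theta(x,y)+n\big)+N^{-1}\big(\theta'(y,x)+n\big)
\end{aligned}\tag{3}
$$
is a bundle on $T\times S$. Put
$$q(z)=e\big(n(L+L^{-1})\big)=(z\bar z)^n .$$
This is $z^{2n}$ times a unit of $R[[z]]$.

Pulling back along the inversion of $B$ replaces $L$ by $L^{-1}$ and $z$ by $\bar z$. So (1) and (3) give
$$e(W_{xy}(L))=q(z)\,C_z(\theta(x,y))\,C_{\bar z}(\theta'(y,x)).$$
By (2) and Lemma 2(a), the definition of $Y$ therefore reads
$$q(z)\,Y(z)(x,y)_*s=[Lx+y;\,W_{xy}(L)]_s .\tag{4}$$

We now let $x$ and $y$ depend on a parameter. Let $L,M$ be the universal line bundles on the two factors of $B^2$, with Euler classes $z,w$.

**Lemma 3.** *Let $x,y\colon B\times S\to X$ be maps and let $U$ be a bundle on $B\times S$, where $B$ is the factor carrying $M$. Suppose that*
$$\Theta(Lx,y)+Q=W$$
*for a bundle $Q$ on $B^2$ and a bundle $W$ on $B^2\times S$. Then for all $s\in E_*(S)$,*
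$$e(Q)\;Y(z)\,[(x,y);U]_s=[Lx+y;\,U+W]_s\qquad\text{in }V((z))[[w]].$$
*The same holds with $(L,z)$ and $(M,w)$ interchanged.*

*Proof.* It suffices to prove this modulo $w^{r+1}$ for each $r$. Restrict $x,y,U$ to the finite complex $S'=\mathbb{CP}^r\times S$, and choose $n$ large for these restrictions. For $j\le r$, the coefficient of $w^j$ in $[(x,y);U]_s$ is $(x,y)_*s_j$, where
$$s_j=(t_j\times s)\cap e(U)\in E_*(S').$$
Apply (4) on $S'$ to each $s_j$, multiply by $w^j$ and add. This gives
$$q(z)\,Y(z)[(x,y);U]_s\equiv[Lx+y;\,U+W_{xy}(L)]_s \pmod{w^{r+1}},$$
where the right-hand bracket is taken over $T=B\times\mathbb{CP}^r$. On $T\times S$ we have
$$W_{xy}(L)+Q=W+n(L+L^{-1}).$$
So, by Lemma 2(a), multiplication by $e(Q)$ turns the right side into $q(z)[Lx+y;U+W]_s$. Now cancel $q(z)$, which is a unit of $R((z))$. ∎

The integer $n$ in this proof may grow with $r$, but it cancels. This is why no negative powers of $F$ have to be expanded.

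## 5. Proof of Theorem 1

**Vacuum.** Write $a=x_*s$ with $x\colon S\to X$. By (H1), $n=0$ is large for $(x,0)$ and for $(0,x)$. So (4) gives
$$Y(a,z)\Omega=[Lx;0]_s=D(z)a,\qquad Y(\Omega,z)a=[x;0]_s=a.$$
The last equality holds because $t_i$ maps to $\delta_{i0}$ in $E_*(\mathrm{pt})$. Taking $a=\Omega$ gives $D(z)\Omega=\Omega$. Since $t_0$ is the class of a point, $D(0)=\mathrm{id}$.

**Weak associativity.** Represent $a,b,c$ on three finite complexes. Let $S$ be their product, $x_1,x_2,x_3\colon S\to X$ the three maps, and $s$ the cross product of the three representing classes. Choose $n$ large for all pairs $(x_i,x_j)$, and write $W_{ij}=W_{x_ix_j}$. Taking the cross product of (4) with the remaining class gives
$$
\begin{aligned}
q(z)\;\big(Y(a,z)b\big)\times c&=[(Lx_1+x_2,\;x_3);\,W_{12}(L)]_s,\\
q(w)\;a\times \big(Y(b,w)c\big)&=[(x_1,\;Mx_2+x_3);\,W_{23}(M)]_s.
\end{aligned}
$$
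We apply $Y(w)$ to the first line and $Y(z)$ to the second. By biadditivity and invariance of $\Theta$,
$$
\begin{aligned}
\Theta(M(Lx_1+x_2),x_3)&=\Theta(LMx_1,x_3)+\Theta(Mx_2,x_3),\\
\Theta(Lx_1,Mx_2+x_3)&=\Theta(LM^{-1}x_1,x_2)+\Theta(Lx_1,x_3).
\end{aligned}
$$
Each summand $\Theta(Nx_i,x_j)$ becomes the bundle $W_{ij}(N)$ on adding $n(N+N^{-1})$, whose Euler class is $q(e(N))$. Lemma 3 therefore gives
$$
\begin{aligned}
&q(z)\,q(F(z,w))\,q(w)\;Y(Y(a,z)b,w)c\\
&\qquad=[LMx_1+Mx_2+x_3;\ W_{12}(L)+W_{13}(LM)+W_{23}(M)]_s
\end{aligned}\tag{5}
$$
and
$$
\begin{aligned}
&q(F(z,\bar w))\,q(z)\,q(w)\;Y(a,z)Y(b,w)c\\
&\qquad=[Lx_1+Mx_2+x_3;\ W_{12}(LM^{-1})+W_{13}(L)+W_{23}(M)]_s .
\end{aligned}\tag{6}
$$

Substitute $z\mapsto F(z,w)$ in (6). By Lemma 2(b), this replaces $(L,M)$ by $(LM,M)$ in the bracket, which becomes the bracket $G\in V[[z,w]]$ of (5). The scalar factor in (6) also becomes that of (5).

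This common factor is $u\,F(z,w)^{2n}$, where $u$ is a unit of $R[[z,w]][z^{-1},w^{-1}]$. That ring acts on both $V((w))((z))$ and $V((z))((w))$, and the two actions agree on $V[[z,w]][z^{-1},w^{-1}]$. Hence, for every large $n$,
$$F(z,w)^{2n}\,Y(Y(a,z)b,w)c=u^{-1}G=F(z,w)^{2n}\,i_{z,w}Y(a,F(z,w))Y(b,w)c.\tag{7}$$

**Translation.** Put $b=\Omega$ in (7). By (4), $p(z)=z^{2n}Y(a,z)c$ is a power series, and (7) says
$$F(z,w)^{2n}\,Y(D(z)a,w)c=p(F(z,w)).$$
Both sides lie in $V((w))[[z]]$, on which $F(z,w)=F(w,z)$ acts invertibly. Dividing gives
$$Y(D(z)a,w)c=i_{w,z}Y(a,F(w,z))c .$$
Putting also $c=\Omega$ gives $D(w)D(z)a=D(F(w,z))a$. These are the two remaining translation axioms, with $z$ and $w$ interchanged.

**Grading.** Let $\rho(\alpha,\beta)$ be the rank of $\Theta$ on $X_\alpha\times X_\beta$, which is biadditive. For $a\in E_i(X_\alpha)$ and $b\in E_j(X_\beta)$, the series $Y(a,z)b\in E_*(X_{\alpha+\beta})((z))$ has degree $i+j-2\rho(\alpha,\beta)$. If $\rho$ is symmetric, then
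$$i+j-2\rho(\alpha,\beta)+\rho(\alpha+\beta,\alpha+\beta)=\big(i+\rho(\alpha,\alpha)\big)+\big(j+\rho(\beta,\beta)\big).$$
So $Y$ has degree zero on $\bigoplus_\alpha E_{*-\rho(\alpha,\alpha)}(X_\alpha)$. So do $D$ and $\Omega$, since $B$ is connected and $\rho(0,0)=0$.

In part 1, $\rho=\chi$. In part 2, $\rho(\alpha,\beta)=\chi(\alpha,\beta)+\chi(\beta,\alpha)$ is always symmetric, and $\rho(\alpha,\alpha)=2\chi(\alpha,\alpha)$.

**Skew-symmetry in part 2.** Here $\theta'=\theta$, so (3) shows that
$$W_{yx}(N^{-1})=W_{xy}(N).\tag{8}$$
Write $a\times b=(x,y)_*s$. Then $b\times a=\varepsilon\,(y,x)_*s$ with $\varepsilon=(-1)^{|a||b|}$. The shifts are even, so they do not affect this sign.

Express $q(z)Y(b,z)a$ by (4), and apply $D(w)=Y(-,w)\Omega$. Lemma 3 for the pair $(Ly+x,0)$, with $Q=W=0$, gives
$$D(w)\big(q(z)Y(b,z)a\big)=\varepsilon\,[M(Ly+x);\,W_{yx}(L)]_s\quad\text{in }V[[z,w]].$$
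Substitute $(z,w)\mapsto(\bar z,z)$. By Lemma 2(b), this replaces $(L,M)$ by $(L^{-1},L)$. Using $q(\bar z)=q(z)$, (8) and (4), we obtain
$$q(z)\,D(z)Y(b,\bar z)a=\varepsilon\,[y+Lx;\,W_{xy}(L)]_s=\varepsilon\,q(z)\,Y(a,z)b .$$
Cancelling $q(z)$ completes the proof. ∎

## 6. Complements

**Agreement with the class of [GU].** For a bundle $W$ on $S$, [GU, (4.1)] defines $C_z(W)$ as the unique class whose pullback to the flag bundle, where $W=\sum_i N_i$, is $\prod_iF(z,e(N_i))$. By (E2), $e(LW)$ has this property. Both constructions extend to K-theory by multiplicativity and to arbitrary spaces by naturality. So they agree, and Theorem 1 concerns exactly the operations of [GU].

**The preliminary Theorem 1.1 of [GU].** Its degree, naturality and sum formulas were obtained in §2. For a line bundle $N$ on $S$, its normalization $C_z(N)=F(z,e(N))$ is (E2).

Its last formula, which we did not need, follows as well. Write $\kappa=W-n$ with $W$ a bundle. Pull $e(LW)$ back along the self-map of $B\times S$ over $S$ that replaces $L$ by $LN$. This gives $C_z(NW)=C_{F(z,e(N))}(W)$. Dividing by $C_z(N)^n=F(z,e(N))^n$ yields
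$$C_z(N\kappa)=\big(i_{z,w}C_{F(z,w)}(\kappa)\big)\big|_{w=e(N)}.$$
These substitutions make sense because $N$ is pulled back from some $\mathbb{CP}^r$, so that $e(N)$ is nilpotent. Formula (2) carries the identity over to arbitrary spaces.

**Locality.** In part 2, (8) shows that the bracket in (6) changes only by the sign $\varepsilon$ when $(a,z)$ and $(b,w)$ are exchanged. The scalar factor does not change. The series $F(z,\bar w)$ vanishes at $z=w$ and has linear term $z-w$, so it is $z-w$ times a unit. Cancelling units as in (7) gives locality directly:
$$(z-w)^{2n}\,\overline Y(a,z)\overline Y(b,w)c=(-1)^{|a||b|}(z-w)^{2n}\,\overline Y(b,w)\overline Y(a,z)c .$$
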